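\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[A short proof of the neutral-fermionic presentation]{A short proof of the neutral-fermionic presentation of the $K$-theoretic $Q$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hb}{\mathcal{H}^{(\beta)}}
\newcommand{\bphi}{\phi^{(\beta)}}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\begin{abstract}
Iwao expressed the $K$-theoretic $Q$-function $GQ_\lambda$ of Ikeda and Naruse as a vacuum expectation value of $\beta$-deformed neutral fermions.
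We derive this formula directly from the definition of $GQ_\lambda$ as a sum over the symmetric group.
A partial fraction expansion, together with the fact that a creation operator squares to zero, shows that each fermion in the formula removes one variable.
Iterating this rule writes out the defining sum term by term.
The proof needs no Pfaffian, no form of Wick's theorem, and no generating function for $GQ_\lambda$.
The Pfaffian formula of Hudson, Ikeda, Matsumura and Naruse follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Schur's $Q$-functions arose in the study of projective characters of symmetric groups~\cite{Schur}.
They were later identified with the Schubert classes of the Lagrangian Grassmannian~\cite{Pragacz}, and with vacuum expectation values of neutral fermions~\cite{DJM,JM}.

Their counterparts in $K$-theory are due to Ikeda and Naruse~\cite{IN}.
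Write
\[
x\oplus y=x+y+\beta xy,\qquad x\ominus y=\frac{x-y}{1+\beta y},\qquad [[x]]^m=(2+\beta x)x^m\quad(m\geq 1).
\]
For a strict partition $\lambda=(\lambda_1>\dots>\lambda_r>0)$ and $n\geq r$, they define
\begin{equation}\label{eq:def}
GQ_\lambda(x_1,\dots,x_n)=\frac{1}{(n-r)!}\sum_{w\in S_n}
w\left[\prod_{i=1}^r\left([[x_i]]^{\lambda_i}\prod_{j=i+1}^n\frac{x_i\oplus x_j}{x_i\ominus x_j}\right)\right].
\end{equation}
For $n<r$ one sets $GQ_\lambda(x_1,\dots,x_n)=0$.
The \textit{$K$-theoretic $Q$-function} $GQ_\lambda(x)$ is the formal power series in $x_1,x_2,\dots$ that specializes to $GQ_\lambda(x_1,\dots,x_n)$ at $x_{n+1}=x_{n+2}=\dots=0$, for every $n$.

The main theorem of Iwao's paper~\cite[Theorem 7.1]{Iwao} states that
\begin{equation}\label{eq:intro}
GQ_\lambda(x)=\bra{0}e^{\Hb}\bphi_{\lambda_1}e^{\Theta}\cdots\bphi_{\lambda_r}e^{\Theta}\ket{0}
\end{equation}
for even $r$, and that the same holds for odd $r$ once a part $0$ is appended to $\lambda$.
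The operators are recalled in Sections \ref{sec:fermions} and \ref{sec:operators}.
The proof in~\cite{Iwao} turns the right hand side into a Pfaffian by Wick's theorem, evaluates the entries with the help of a contour integral, and matches the result with the Pfaffian formula of Hudson, Ikeda, Matsumura and Naruse~\cite{HIMN}.
A second proof, also by Iwao~\cite{Iwao2}, matches it instead with the $r$-variable generating function of Nakagawa and Naruse~\cite{NN}, for which Naruse~\cite{Naruse} has given an elementary derivation.
In both proofs, the two sides of \eqref{eq:intro} are separately converted into a third expression.

The purpose of this paper is to show that no third expression is needed.
Let $\cH_I$ be the operator $\Hb$ in the variables $x_i$, $i\in I$.
We prove that, for $m\geq 1$ and for $\bra{\omega}=\bra{0}$ or $\bra{0}\phi_0$,
\[
\bra{\omega}e^{\cH_I}\bphi_me^{\Theta}
=\sum_{i\in I}[[x_i]]^m\prod_{j\in I\setminus i}\frac{x_i\oplus x_j}{x_i\ominus x_j}\cdot\bra{\omega}\phi_0\,e^{\cH_{I\setminus i}}.
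\]
The vectors on the right have the same form as the initial vector $\bra{\omega}e^{\cH_I}$, with one variable fewer.
So the rule can be applied $r$ times, and the outcome is the sum \eqref{eq:def}.
The only facts that we quote in the proof are the standard basis of the Fock space and the classical relations \eqref{eq:classical}.

Several ingredients have a history.
The operators, and the commutation relations that we rederive in Lemma \ref{lem:comm}, are Iwao's~\cite[\S\S 2, 4]{Iwao}.
Removing one variable at a time by partial fractions is the method of Macdonald~\cite[III.2]{Mac} for Hall--Littlewood polynomials, and Naruse~\cite{Naruse} adapted it to generating functions for a class that includes $GQ_\lambda$.
At $\beta=0$, the rule above is a fermionic form of the action of Jing's vertex operator~\cite{Jing} at $t=-1$.
The identity $\bra{u_i}=\bra{\omega}\phi_0$ in the proof of Proposition \ref{prop:removal} is a special case of the boson-fermion correspondence~\cite[\S 6]{JM}.
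Our contribution is to run the recursion on vectors of the Fock space, and to observe that the case of one variable then forces this identity, because $(\bphi_m)^2=0$.
For an extension of \eqref{eq:intro} to factorial functions, see Brahma, Ikeda, Iwao and Yang~\cite{BIIY}.

Section \ref{sec:fermions} sets up the fermions, and Section \ref{sec:operators} the operators $e^{\Hb}$ and $e^\Theta$.
Section \ref{sec:main} states and proves the theorem.
In Section \ref{sec:Pf}, which the proof does not use, we deduce the Pfaffian formula of~\cite{HIMN}.
Thus the theorem is obtained whether one defines $GQ_\lambda$ by \eqref{eq:def} or by that Pfaffian.

\section{$\beta$-deformed neutral fermions}\label{sec:fermions}

\subsection{Review of neutral fermions}

The facts in this subsection are classical; see~\cite[\S 6]{JM}.
We use the normalization of~\cite{Iwao} and work over $k=\QQ(\beta)$.
The neutral fermions $\phi_m$ ($m\in\ZZ$) satisfy
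\[
\phi_l\phi_m+\phi_m\phi_l=2(-1)^m\delta_{l+m,0}.
\]
In particular $\phi_0^2=1$.
Let $\cE$ be the right Fock module, generated by a vector $\bra{0}$ with $\bra{0}\phi_m=0$ for $m>0$.
All operators in this paper act on $\cE$ from the right.
The vectors
\begin{equation}\label{eq:basis}
\bra{0}\phi_{-m_1}\cdots\phi_{-m_s}\qquad(s\geq 0,\ 0\leq m_1<\dots<m_s)
\end{equation}
form a basis of $\cE$.
The vacuum expectation value $\langle v\ket{0}$ is the coefficient of $\bra{0}$ in $\bra{v}\in\cE$.

We give \eqref{eq:basis} the degree $m_1+\dots+m_s$.
The part of degree zero is
\[
\cE_0=k\bra{0}\oplus k\bra{0}\phi_0,
\]
and it is stable under $\phi_0$.
For odd $l$, put $b_l=\frac14\sum_{i\in\ZZ}(-1)^i\phi_{-i-l}\phi_i$.
Then $\phi_m$ lowers the degree by $m$, the operator $b_l$ raises it by $l$, and
\begin{equation}\label{eq:classical}
[b_l,b_m]=\frac{l}{2}\,\delta_{l+m,0},\qquad [b_l,\phi_m]=\phi_{m-l}.
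\end{equation}

\subsection{The fermions $\bphi_m$}

Following~\cite{Iwao}, define $\bphi_m$ by
\[
\bphi(z)=\sum_{m\in\ZZ}\bphi_mz^m=\sum_{j\in\ZZ}\phi_j\left(z+\tfrac{\beta}{2}\right)^j,
\]
where negative powers of $z+\frac\beta2$ are expanded in $z^{-1}$.
A given vector is killed by $\phi_j$ for all large $j$.
Hence $\bphi_m$ acts on $\cE$, and $\bphi(z)$ maps $\cE$ to $\cE((z^{-1}))$.

The operator $\bphi_m$ equals $\phi_m$ plus a linear combination of the $\phi_j$ with $j>m$.
If $m<0$, only indices $j<0$ occur, so $\bphi_m$ strictly raises the degree.
For $\bra{\omega}\in\cE_0$ we have
\begin{equation}\label{eq:vacuum}
\bra{\omega}\bphi_m=0\quad(m\geq 1),\qquad \bra{\omega}\bphi_0=\bra{\omega}\phi_0.
\end{equation}
By \eqref{eq:classical}, we also have
\begin{equation}\label{eq:b-phi}
[b_l,\bphi(z)]=\left(z+\tfrac{\beta}{2}\right)^l\bphi(z).
\end{equation}

\begin{lemma}\label{lem:Pauli}
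\textup{(i)} $(\bphi_m)^2=0$ for $m\geq 1$.

\textup{(ii)} If $\bra{v}\in\cE$ is killed by $\bphi_m$ for all $m\geq 1$, then $\bra{v}\in\cE_0$.
\end{lemma}

\begin{proof}
(i) The operators $\phi_1,\phi_2,\dots$ anti-commute and have square zero.

(ii) For $j\geq1$, the operator $\phi_j$ deletes the factor $\phi_{-j}$ from \eqref{eq:basis} and multiplies by $\pm2$; it gives $0$ if there is no such factor.
Suppose $\bra{v}\notin\cE_0$, and let $m\geq1$ be the largest integer such that $\phi_{-m}$ occurs in the expansion of $\bra{v}$.
Then $\bra{v}\bphi_m=\bra{v}\phi_m\neq0$.
\end{proof}

\section{The operators $e^{\Hb}$ and $e^\Theta$}\label{sec:operators}

For $l\geq 1$, let $b^{(\beta)}_l$ be obtained from the odd polynomial
$\frac12\{(X-\frac\beta2)^l-(-X-\frac\beta2)^l\}$ by replacing each $X^j$ with $b_j$.
The remaining operators in \eqref{eq:intro} are
\[
\Hb=2\sum_{l\geq1}\frac{p_l}{l}\,b_l^{(\beta)},\qquad
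\Theta=2\sum_{l=1,3,5,\dots}\left(\frac\beta2\right)^l\frac{b_{-l}}{l},
\]
where $p_l=x_1^l+x_2^l+\cdots$.
Since $\Theta$ strictly lowers the degree, $e^\Theta$ acts on $\cE$.
The operator $e^{\Hb}$ acts on formal power series in the $x_i$ with coefficients in $\cE$.

Now fix $n$, and write $\cE[[x]]=\cE[[x_1,\dots,x_n]]$.
Multiplication by $x_i-x_j$ ($i\neq j$) is injective on $\cE[[x]]$.
Formulas with such denominators are to be read after clearing them.
For $I\subset\{1,\dots,n\}$, let $\cH_I$ be the result of putting $x_j=0$ in $\Hb$ for all $j\notin I$.
Then $\cH_I=\sum_{i\in I}\cH_i$, where the operators $\cH_i=\cH_{\{i\}}$ commute and strictly raise the degree.
Set
\[
R_I(z)=\prod_{j\in I}\frac{1+x_j(z+\beta)}{1-x_jz}\in k[z][[x]],\qquad
\pi_I=\prod_{j\in I}(1+\beta x_j).
\]

\begin{lemma}\label{lem:comm}
For $\bra{v}\in\cE$ and $\bra{\omega}\in\cE_0$, we have
\begin{align}
\bra{v}e^{\cH_I}\bphi(z)&=R_I(z)\,\bra{v}\bphi(z)e^{\cH_I}\qquad\text{in }\cE((z^{-1}))[[x]],\label{eq:H-phi}\\
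\bra{\omega}e^{\cH_I}e^\Theta&=\pi_I\,\bra{\omega}e^{\cH_I},\label{eq:H-Theta}\\
\bra{v}e^{\cH_I}\ket{0}&=\langle v\ket{0}.\label{eq:H-vac}
\end{align}
\end{lemma}

\begin{proof}
By definition, $\cH_i$ is obtained by the replacement $X^j\mapsto b_j$ from
\[
L_i(X)=\sum_{l\geq1}\frac{x_i^l}{l}\left\{\left(X-\tfrac\beta2\right)^l-\left(-X-\tfrac\beta2\right)^l\right\}
=\log\frac{1+x_i(X+\frac\beta2)}{1-x_i(X-\frac\beta2)}.
\]
We have \eqref{eq:b-phi}, and \eqref{eq:classical} gives $[b_j,\Theta]=(\beta/2)^j$ for odd $j>0$.
Therefore
\[
[\cH_i,\bphi(z)]=L_i\left(z+\tfrac\beta2\right)\bphi(z),\qquad
[\cH_i,\Theta]=L_i\left(\tfrac\beta2\right)=\log(1+\beta x_i).
\]
Summing over $i\in I$ and exponentiating, we get $e^{\cH_I}\bphi(z)e^{-\cH_I}=R_I(z)\bphi(z)$ and $e^{\cH_I}e^\Theta e^{-\cH_I}=\pi_Ie^\Theta$.
Since $\bra{\omega}\Theta=0$, this proves \eqref{eq:H-phi} and \eqref{eq:H-Theta}.
Finally, \eqref{eq:H-vac} holds because $\cH_I$ strictly raises the degree.
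\end{proof}

\section{Neutral-fermionic presentation of $GQ_\lambda(x)$}\label{sec:main}

\begin{theorem}[Iwao]\label{thm:main}
For every strict partition $\lambda$ of length $r$,
\[
GQ_\lambda(x)=
\begin{cases}
\bra{0}e^{\Hb}\bphi_{\lambda_1}e^{\Theta}\bphi_{\lambda_2}e^{\Theta}\cdots\bphi_{\lambda_r}e^{\Theta}\ket{0}, & r\text{ even},\\[2pt]
\bra{0}e^{\Hb}\bphi_{\lambda_1}e^{\Theta}\bphi_{\lambda_2}e^{\Theta}\cdots\bphi_{\lambda_r}e^{\Theta}\bphi_0e^{\Theta}\ket{0}, & r\text{ odd}.
\end{cases}
\]
\end{theorem}

We compute the action of a single fermion in \S\ref{sec:removal}, and iterate in \S\ref{sec:proof}.

\subsection{Removing one variable}\label{sec:removal}

As a rational function of $z$, the product $R_I(z)$ has simple poles at the points $1/x_i$ and takes the value $(-1)^{|I|}$ at infinity.
Its partial fraction expansion is
\begin{equation}\label{eq:pf}
R_I(z)=(-1)^{|I|}+\sum_{i\in I}\frac{c_{I,i}}{1-x_iz},\qquad
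c_{I,i}=(2+\beta x_i)\prod_{j\in I\setminus i}\frac{x_i\oplus x_j}{x_i-x_j}.
\end{equation}

\begin{proposition}\label{prop:removal}
For $\bra{\omega}\in\cE_0$ and $m\geq0$, we have
\[
\bra{\omega}e^{\cH_I}\bphi_m
=\sum_{i\in I}c_{I,i}\,x_i^m\,\bra{\omega}\phi_0\,e^{\cH_{I\setminus i}}
+\delta_{m,0}(-1)^{|I|}\bra{\omega}\phi_0\,e^{\cH_I}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:vacuum}, $\bra{\omega}\bphi(z)=\sum_{l\geq0}\bra{\omega}\bphi_{-l}z^{-l}$.
Take the coefficient of $z^m$ in \eqref{eq:H-phi}, using \eqref{eq:pf} and $e^{\cH_I}=e^{\cH_i}e^{\cH_{I\setminus i}}$.
This gives
\begin{equation}\label{eq:with-u}
\bra{\omega}e^{\cH_I}\bphi_m
=\sum_{i\in I}c_{I,i}\,x_i^m\,\bra{u_i}e^{\cH_{I\setminus i}}
+\delta_{m,0}(-1)^{|I|}\bra{\omega}\phi_0\,e^{\cH_I},
\end{equation}
where
\[
\bra{u_i}=\sum_{l\geq0}x_i^l\,\bra{\omega}\bphi_{-l}\,e^{\cH_i}\in\cE[[x_i]]
\]
depends on neither $I$ nor $m$.
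It remains to see that $\bra{u_i}=\bra{\omega}\phi_0$.

For $I=\{i\}$ and $m\geq1$, equation \eqref{eq:with-u} reads
\[
\bra{\omega}e^{\cH_i}\bphi_m=(2+\beta x_i)\,x_i^m\,\bra{u_i}.
\]
Apply $\bphi_m$ once more.
Lemma \ref{lem:Pauli}(i) gives $\bra{u_i}\bphi_m=0$ for all $m\geq 1$, so $\bra{u_i}\in\cE_0[[x_i]]$ by Lemma \ref{lem:Pauli}(ii).
Thus $\bra{u_i}$ equals its component of degree zero.
That component is $\bra{\omega}\phi_0$, because $\cH_i$ and the $\bphi_{-l}$ with $l>0$ strictly raise the degree.
\end{proof}

\begin{corollary}\label{cor:step}
For $\bra{\omega}\in\cE_0$ and $m\geq1$, we have
\begin{equation}\label{eq:step}
\bra{\omega}e^{\cH_I}\bphi_me^{\Theta}
=\sum_{i\in I}[[x_i]]^m\prod_{j\in I\setminus i}\frac{x_i\oplus x_j}{x_i\ominus x_j}\cdot\bra{\omega}\phi_0\,e^{\cH_{I\setminus i}}.
\end{equation}
Moreover,
\begin{equation}\label{eq:last}
\bra{0}\phi_0\,e^{\cH_I}\bphi_0e^\Theta\ket{0}=1.
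\end{equation}
\end{corollary}

\begin{proof}
Apply $e^\Theta$ to Proposition \ref{prop:removal}.
By \eqref{eq:H-Theta}, the $i$-th term is multiplied by $\pi_{I\setminus i}$, which turns each $x_i-x_j$ into $x_i\ominus x_j$.
This proves \eqref{eq:step}.
For $m=0$ and $\bra{\omega}=\bra{0}\phi_0$, the same computation and \eqref{eq:H-vac} show that the left hand side of \eqref{eq:last} is
\[
\sum_{i\in I}c_{I,i}\,\pi_{I\setminus i}+(-1)^{|I|}\pi_I=\pi_IR_I(-\beta)=1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It suffices to treat $n$ variables for each $n$, so let $I=\{1,\dots,n\}$.
Applying \eqref{eq:step} $r$ times, we obtain
\[
\bra{0}e^{\cH_I}\bphi_{\lambda_1}e^{\Theta}\cdots\bphi_{\lambda_r}e^{\Theta}
=\sum_{i_1,\dots,i_r}\prod_{a=1}^r\left([[x_{i_a}]]^{\lambda_a}\prod_{j\in I_a}\frac{x_{i_a}\oplus x_j}{x_{i_a}\ominus x_j}\right)\bra{0}\phi_0^r\,e^{\cH_{I_r}},
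\]
where $i_1,\dots,i_r$ are distinct elements of $I$ and $I_a=I\setminus\{i_1,\dots,i_a\}$.
Pair both sides with $\ket{0}$ if $r$ is even, and with $\bphi_0e^\Theta\ket{0}$ if $r$ is odd.
By \eqref{eq:H-vac} and \eqref{eq:last} respectively, each vector $\bra{0}\phi_0^re^{\cH_{I_r}}$ is replaced by $1$.
If $n<r$, the sum is empty.
Otherwise each sequence $(i_1,\dots,i_r)$ equals $(w(1),\dots,w(r))$ for exactly $(n-r)!$ permutations $w\in S_n$, so the sum is \eqref{eq:def}.
\qed

\begin{remark}
The proof applies to any sequence $\lambda$ of positive integers.
Also, \eqref{eq:step} is linear in $\bphi_m$.
For a power series $f(t)=\sum_{m\geq1}f_mt^m$, replacing $\bphi_m$ by $\sum_mf_m\bphi_m$ therefore replaces $[[x_i]]^m$ by $(2+\beta x_i)f(x_i)$.
The choice $f(t)=t^m/(2+\beta t)$ gives a presentation of the $K$-theoretic $P$-function, as in~\cite{Iwao2}.
The choice $f(t)=t(t\ominus a_1)\cdots(t\ominus a_{m-1})$, with parameters $a_j$ adjoined to $k$, gives one of the factorial $GQ$-function; compare~\cite{BIIY}.
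\end{remark}

\section{Pfaffian formula for $GQ_\lambda$}\label{sec:Pf}

The statement in~\cite{Iwao} refers to $GQ_\lambda$ through its Pfaffian expression.
For completeness, we deduce that expression from Theorem \ref{thm:main}, by running the computation of~\cite[\S 7.1]{Iwao} in the opposite direction.
Here we quote Wick's theorem~\cite{JM}: if $v_1,\dots,v_{2s}$ are linear combinations of the $\phi_j$, then
\[
\bra{0}v_1\cdots v_{2s}\ket{0}=\Pf\bigl(\bra{0}v_iv_j\ket{0}\bigr)_{1\leq i<j\leq 2s}.
\]

Write $GQ_m=GQ_{(m)}(x)$ for $m\geq1$ and $GQ_m=(-\beta)^{-m}$ for $m\leq0$.
Let $r'$ be the even number in $\{r,r+1\}$.
Define coefficients by the following expansions in $k((t))[[s]]$:
\begin{align*}
\frac{1}{(1+\beta s)^{r'-i}(1+\beta t)^{r'-j}}\cdot\frac{t-s}{s\oplus t}&=\sum_{p\geq0,\ p+q\geq0}f^{i,j}_{p,q}\,s^pt^q&&(i<j\leq r),\\
\frac{1}{(1+\beta s)^{r'-i-1}}&=\sum_{p\geq0}f^{i}_p\,s^p&&(i\leq r,\ r\text{ odd}).
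\end{align*}

\begin{corollary}[{\cite[Theorem 5.21]{HIMN}}]
We have $GQ_\lambda(x)=\Pf(\tau_{i,j})_{1\leq i<j\leq r'}$, where
\[
\tau_{i,j}=\sum_{p,q}f^{i,j}_{p,q}\,GQ_{\lambda_i+p}\,GQ_{\lambda_j+q}\quad(j\leq r),\qquad
\tau_{i,r+1}=\sum_pf^i_p\,GQ_{\lambda_i+p}.
\]
\end{corollary}

\begin{proof}
We work in $n$ variables and omit the subscript $I=\{1,\dots,n\}$.
First,
\begin{equation}\label{eq:onerow}
G(z):=\sum_{m\in\ZZ}GQ_mz^m=\frac{\pi R(z)}{1+\beta z^{-1}}\qquad\text{in }k((z^{-1}))[[x]].
\end{equation}
Indeed, for $m\geq1$ the coefficient of $z^m$ on the right is $\pi\sum_ic_ix_i^m/(1+\beta x_i)$ by \eqref{eq:pf}, and this is \eqref{eq:def} for $\lambda=(m)$.
For $m\leq0$ it is $(-\beta)^{-m}\pi R(-\beta)=(-\beta)^{-m}$.

Next, \eqref{eq:b-phi} gives $[\Theta,\bphi(z)]=\log(1+\beta z^{-1})\,\bphi(z)$.
Put $\lambda_{r+1}=0$ and $d_i=r'-i+1$.
For $1\leq i\leq r'$, the operator
\[
\psi_i=e^{-d_i\Theta}\bphi_{\lambda_i}e^{d_i\Theta}
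\]
is then the coefficient of $z^{\lambda_i}$ in $(1+\beta z^{-1})^{-d_i}\bphi(z)$.
By Theorem \ref{thm:main} and \eqref{eq:H-Theta},
\[
GQ_\lambda=\pi^{r'}\bra{0}e^{\cH}\psi_1\cdots\psi_{r'}\ket{0}
=\Pf\bigl(\pi^2\bra{0}e^{\cH}\psi_i\psi_j\ket{0}\bigr)_{1\leq i<j\leq r'}.
\]
The second equality follows from \eqref{eq:H-vac} and Wick's theorem for the operators $e^{\cH}\psi_ie^{-\cH}$.
By \eqref{eq:H-phi}, the coefficient of each monomial in $x$ in these operators is a linear combination of fermions $\phi_l$ with $l$ bounded below.
A product of fermions has nonzero expectation value only if its indices sum to zero, so only finitely many terms contribute to each coefficient.

Let $j\leq r$.
The anti-commutation relation gives
\[
\bra{0}\bphi(z)\bphi(w)\ket{0}=1+2\sum_{l\geq1}\left(-\frac{w+\frac\beta2}{z+\frac\beta2}\right)^l=\frac{z-w}{z+w+\beta}
\qquad\text{in }k[w][[z^{-1}]].
\]
By \eqref{eq:H-phi}, \eqref{eq:H-vac} and \eqref{eq:onerow}, the $(i,j)$ entry is thus the coefficient of $z^{\lambda_i}w^{\lambda_j}$ in
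\[
\frac{G(z)G(w)}{(1+\beta z^{-1})^{r'-i}(1+\beta w^{-1})^{r'-j}}\cdot\frac{z-w}{z+w+\beta}.
\]
Putting $s=z^{-1}$ and $t=w^{-1}$ identifies it with $\tau_{i,j}$.

Finally, let $j=r+1=r'$.
Then $\psi_i=\sum_pf^i_p\,e^{-2\Theta}\bphi_{\lambda_i+p}e^{2\Theta}$ and $\psi_j=e^{-\Theta}\bphi_0e^\Theta$.
By \eqref{eq:H-Theta}, the entry is $\sum_pf^i_p\bra{0}e^{\cH}\bphi_{\lambda_i+p}e^\Theta\bphi_0e^\Theta\ket{0}$.
This is $\tau_{i,r+1}$ by the one-row case of Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIIY}
K.~Brahma, T.~Ikeda, S.~Iwao, and Y.~Yang, \emph{Neutral-fermion constructions of factorial $gp$- and $gq$-functions}, arXiv:2603.20865 (2026).

\bibitem{DJM}
E.~Date, M.~Jimbo, and T.~Miwa, \emph{Method for generating discrete soliton equations. V}, J. Phys. Soc. Japan \textbf{52} (1983), 766--771.

\bibitem{HIMN}
T.~Hudson, T.~Ikeda, T.~Matsumura, and H.~Naruse, \emph{Degeneracy loci classes in $K$-theory --- determinantal and Pfaffian formula}, Adv. Math. \textbf{320} (2017), 115--156.

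\bibitem{IN}
T.~Ikeda and H.~Naruse, \emph{$K$-theoretic analogues of factorial Schur $P$- and $Q$-functions}, Adv. Math. \textbf{243} (2013), 22--66.

\bibitem{Iwao}
S.~Iwao, \emph{Neutral-fermionic presentation of the $K$-theoretic $Q$-function}, J. Algebraic Combin. \textbf{55} (2022), 629--662; arXiv:1904.02279. Numbering refers to the arXiv version.

\bibitem{Iwao2}
S.~Iwao, \emph{Generating functions of dual $K$-theoretic $P$- and $Q$-functions and boson-fermion correspondence}, arXiv:2301.12741 (2023).

\bibitem{JM}
M.~Jimbo and T.~Miwa, \emph{Solitons and infinite dimensional Lie algebras}, Publ. Res. Inst. Math. Sci. \textbf{19} (1983), 943--1001.

\bibitem{Jing}
N.~Jing, \emph{Vertex operators and Hall--Littlewood symmetric functions}, Adv. Math. \textbf{87} (1991), 226--248.

\bibitem{Mac}
I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

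\bibitem{NN}
M.~Nakagawa and H.~Naruse, \emph{The universal factorial Hall--Littlewood $P$- and $Q$-functions}, arXiv:1705.04791.

\bibitem{Naruse}
H.~Naruse, \emph{Elementary proof and application of the generating functions for generalized Hall--Littlewood functions}, arXiv:1705.02856.

\bibitem{Pragacz}
P.~Pragacz, \emph{Algebro-geometric applications of Schur $S$- and $Q$-polynomials}, Topics in Invariant Theory, Springer, 1991, pp.~130--191.

\bibitem{Schur}
I.~Schur, \emph{\"Uber die Darstellung der symmetrischen und der alternierenden Gruppe durch gebrochene lineare Substitutionen}, J. Reine Angew. Math. \textbf{139} (1911), 155--250.

\end{thebibliography}

\end{document}
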